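# A short proof of the method of images for a triangular gap in a $60^\circ$ angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Fischer showed that the correlation of a triangular gap of side two with the corner of a $60^\circ$ zig-zag angle, in a sea of dimers, is asymptotic to a constant times the cube root of the product of the distances between the gap and its mirror images. We give a short, self-contained proof. The correlation turns out to be a two by two determinant of explicit functions that are antisymmetric under the reflections in two mirrors bordering the angle. The determinant can be evaluated by hand, and no tiling enumeration formula is needed.

## 1. Introduction

The study of correlations of gaps in dimer systems goes back to the work of Fisher and Stephenson [9] on two monomers. Ciucu [2][3] found that on the triangular lattice the correlation of distant gaps follows the laws of two dimensional electrostatics. Near a boundary the analogy takes the form of a method of images. This was established for a zig-zag line in [2], for a free boundary by Ciucu and Krattenthaler [6], and for a right angle with one side of each kind in [4].

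The $60^\circ$ angle with two zig-zag sides was treated by Ciucu and Fischer [5]. They count the tilings of three auxiliary families of regions, using the Mills–Robbins–Rumsey determinant [14] and two applications of Kuo's condensation [13]. A Laplace expansion then expresses the correlation as a double sum. They split this sum into 120 terms and evaluate it by computer algebra, from six moments of a hypergeometric series.

In this paper we prove their theorem without counting the tilings of any region. The ratio that defines the correlation depends only on the two dimensional kernel of a rectangular adjacency matrix (Section 3). In the infinite angle, null vectors can be written down by symmetry (Section 4). Two linear combinations of them also fit the far boundary of the finite region, because the $m$th difference of a polynomial of degree $m-1$ is zero (Section 5). What remains is to find the first five terms of one power series (Section 6).

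The use of the adjacency matrix is due to Kasteleyn [11]. The three-term relation satisfied by the null vectors is the triangle equation of Dynnikov and Novikov [8]. Generating solutions from products of linear factors is familiar from discrete exponentials (see Kenyon [12]), and imposing boundary conditions by antisymmetry is the reflection principle (see Gessel and Zeilberger [10]). Remark 3 records what Section 5 owes to [5] and to Bailey [1].

## 2. Statement of the main result and its physical meaning

We describe the regions of [5] in coordinates. Label the unit triangles of the lattice by integer triples $(\alpha,\beta,\gamma)$, with sum $1$ for down-pointing triangles and sum $2$ for up-pointing ones. The triangle $(\alpha,\beta,\gamma)$ lies between the heights $\gamma\sqrt3/2$ and $(\gamma+1)\sqrt3/2$, and its center has abscissa $(\alpha-\beta-1)/2$. The right, left and upper neighbors of a down-pointing triangle $d$ are then $d+e_1$, $d+e_2$ and $d+e_3$, where $e_1,e_2,e_3$ are the unit vectors of $\mathbf Z^3$.

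For $n\ge4$, let $D_n$ (called $D_{n,1}$ in [5]) consist of the unit triangles with

$$\alpha>\beta>\gamma,\qquad \alpha\le 2n+1,\qquad \gamma\ge 4-2n. \tag{2.1}$$

The first condition defines the infinite angle, with its western and northeastern zig-zag sides. The other two cut it off by a southeastern side and a bottom side. The top side joins $(0,0)$ to $(1,0)$. The up-pointing triangle in the $j$th bump of the northeastern side is

$$b_j=(2j+1,\,1-j,\,-j).$$

Let $D_n^0$ be $D_n$ with $b_1$ and $b_3$ removed.

Let $R$ and $v$ be positive integers such that $u:=3v-2R$ is positive. The gap $O_1$ is the up-pointing triangle of side two whose base has midpoint $P=(u,-v\sqrt3)$. It consists of the down-pointing triangle

$$d_0=(4v-2R+1,\;2R-2v,\;-2v) \tag{2.2}$$

and its three neighbors, and it lies in $D_n$ for large $n$. Write $D_n(R,v)$ for $D_n$ with $O_1$ removed, and $\mathrm M(D)$ for the number of lozenge tilings of a region $D$. The correlation of the gap with the corner is

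$$\omega_c(R,v)=\lim_{n\to\infty}\frac{\mathrm M(D_n(R,v))}{\mathrm M(D_n^0)}. \tag{2.3}$$

The lines $\ell_1$ and $\ell_2$ supporting the northeastern and western zig-zags pass through the origin, in the directions $-30^\circ$ and $-90^\circ$. Their distances from $P$ are $R$ and $u$. The reflections in them generate a group of order six, and we denote the orbit of the gap by $O_1,\dots,O_6$. The distance $\mathrm d(O_i,O_j)$ is measured between the corresponding images of $P$; other reference points in the gaps give the same asymptotics.

**Theorem 2.1 (Ciucu and Fischer [5]).** *As the distances $R$ and $3v-2R$ from the gap to the sides approach infinity, at arbitrary relative rates,*

$$\omega_c(R,v)\sim\frac4{81}R(3v-R)(3v-2R)(R^2-3Rv+3v^2)\sim\frac1{1944}\sqrt[3]{\prod_{1\le i<j\le6}\mathrm d(O_i,O_j)}. \tag{2.4}$$

**Remark 1.** By [3], the bulk correlation of six gaps of charge two grows like $\prod_{i<j}\mathrm d(O_i,O_j)^2$. So, as observed in [5], the corner correlation behaves like the sixth root of the bulk correlation of the gap and its images.

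**Remark 2.** Theorem 2.1 of [5] is worded with $R,v\to\infty$, and the introduction of [5] specifies that the gap recedes from the sides. This condition is needed; see the end of Section 7. Positions near a side are covered by Proposition 6.1, which gives the exact value of $\omega_c(R,v)$ everywhere.

## 3. Reduction to a two by two determinant

Let $K$ be the adjacency matrix of $D_n$, with rows indexed by the down-pointing triangles and columns by the up-pointing ones. Put $t_1=d_0+e_1$ and $t_2=d_0+e_2$. Removing $t_1$ and $t_2$ forces the lozenge $\{d_0,d_0+e_3\}$, so for counting tilings it is the same as removing the gap.

The region $D_n^0$ has a tiling. Indeed, for $1\le i\le n-2$, run a path of lozenges from the western side along the strip $\gamma=-2i$, and then along the strip $\alpha=2j+1$ up to $b_j$. Here $j=2$ if $i=1$, and $j=i+2$ otherwise. These hooks are nested, hence disjoint, and they determine a tiling by the usual correspondence between tilings and paths (see [7]). In particular, $K$ has two more columns than rows.

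**Lemma 3.1.** *Let $\Psi,\Phi\in\ker K$, and set $\Delta(s,t)=\Psi(s)\Phi(t)-\Psi(t)\Phi(s)$. If $\Delta(b_1,b_3)\ne0$, then*

$$\frac{\mathrm M(D_n(R,v))}{\mathrm M(D_n^0)}=\left|\frac{\Delta(t_1,t_2)}{\Delta(b_1,b_3)}\right|. \tag{3.1}$$

*Proof.* Let $K^{s,t}$ be $K$ with the columns $s$ and $t$ deleted. We first recall Kasteleyn's argument that

$$|\det K^{b_1,b_3}|=\mathrm M(D_n^0),\qquad |\det K^{t_1,t_2}|=\mathrm M(D_n(R,v)). \tag{3.2}$$

The nonzero terms of either determinant correspond to tilings. Two tilings differ along disjoint cycles of the dual hexagonal lattice, and a cycle of length $2l$ changes the sign of the term by $(-1)^{l-1}$. If the cycle surrounds $F$ hexagons and $I$ vertices, Euler's formula gives $l-1=2F-I$. So it suffices to show that $I$ is even.

The surrounded vertices lie in $D_n$, which is simply connected, and those that were not deleted are matched among themselves. Neither $b_1$ nor $b_3$ can be surrounded, as each has a neighbor outside $D_n$. The vertices $t_1$ and $t_2$ are both adjacent to $d_0$, which lies on no cycle once they are deleted, so both or neither are surrounded. This proves (3.2).

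Now append to $K$ the indicator vectors of $t_1$ and $t_2$ as two new rows. The resulting square matrix $L$ has determinant $\pm\det K^{t_1,t_2}$. Let $X$ be the square matrix whose columns are the indicator vectors of the up-pointing triangles other than $b_1,b_3$, followed by $\Psi$ and $\Phi$. Then $\det X=\pm\Delta(b_1,b_3)$. Since $K\Psi=K\Phi=0$, the product $LX$ is block triangular, with determinant $\det K^{b_1,b_3}\cdot\Delta(t_1,t_2)$. Together with (3.2), this gives (3.1). $\square$

## 4. Exact solutions in the infinite angle

A function $\psi$ on the up-pointing triangles of the plane satisfies the *triangle equation* if

$$\psi(d+e_1)+\psi(d+e_2)+\psi(d+e_3)=0 \tag{4.1}$$

for every down-pointing triangle $d$. Let $\zeta=e^{2\pi i/3}$, and set

$$A=1+w,\qquad B=\zeta+\zeta^2w,\qquad C=\zeta^2+\zeta w,$$

so that $A+B+C=0$ and $ABC=1+w^3$. For $k\ge0$ define

$$\psi_k(\alpha,\beta,\gamma)=\frac{2}{3^{3k+3/2}}\,\operatorname{Im}\,[w^{3k+1}]\;A^\alpha B^\beta C^\gamma(ABC)^{2k}, \tag{4.2}$$

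where $[w^m]$ extracts the coefficient of $w^m$ in a power series.

**Lemma 4.1.** *The function $\psi_k$ satisfies the triangle equation and is antisymmetric in $\alpha,\beta,\gamma$. For $j\ge1$,*

$$\psi_k(b_j)=\binom{j+k}{3k+1}. \tag{4.3}$$

*Proof.* The triangle equation follows from $A+B+C=0$.

Conjugating coefficients exchanges $B$ and $C$, so $\psi_k$ changes sign when $\beta$ and $\gamma$ are exchanged. The substitution $w\to\zeta w$ turns $(A,B,C)$ into $\zeta^{-1}(B,C,A)$. Hence it permutes the exponents in (4.2) cyclically and multiplies the series by $\zeta^{-2-6k}=\zeta$. It also multiplies the coefficient of $w^{3k+1}$ by $\zeta$. Thus $\psi_k$ is invariant under cyclic permutations, and so it is antisymmetric.

For (4.3), put $y=w/A^2$. Then $BC=1-w+w^2=A^2(1-3y)$ and $dy=(1-w)A^{-3}dw$. At $b_j$ the series in (4.2) equals $B\,A^{6k+1}(1-3y)^{2k-j}$, and $\operatorname{Im}B=\frac{\sqrt3}2(1-w)$ coefficientwise. Changing variables in the residue at $0$, we obtain

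$$3^{3k+1}\psi_k(b_j)=\operatorname{Res}\frac{(1-w)A^{6k+1}(1-3y)^{2k-j}}{w^{3k+2}}\,dw=\operatorname{Res}\frac{(1-3y)^{2k-j}}{y^{3k+2}}\,dy=3^{3k+1}\binom{j+k}{3k+1}.\qquad\square$$

**Lemma 4.2.** *Let $\psi$ be an antisymmetric solution of the triangle equation, and let $(\alpha,\beta,\gamma)$ be an up-pointing triangle with $\beta\ge\gamma$. If $\psi(b_j)=0$ for all $j$ with $(\alpha-1)/2\le j\le-\gamma$, then $\psi(\alpha,\beta,\gamma)=0$.*

*Proof.* We use induction on $\beta-\gamma$. If $\beta=\gamma$, the claim holds by antisymmetry. If $\beta=\gamma+1$, the triangle is $b_{-\gamma}$. Otherwise, the induction hypothesis applies to both terms on the right of

$$\psi(\alpha,\beta,\gamma)=-\psi(\alpha+1,\beta-1,\gamma)-\psi(\alpha,\beta-1,\gamma+1).\qquad\square$$

By (4.3), $\psi_k(b_j)=0$ for $1\le j\le 2k$. Since $\alpha\ge2$ in the angle $\alpha>\beta>\gamma$, Lemma 4.2 shows that $\psi_k$ vanishes there whenever $2k\ge-\gamma$. By antisymmetry, *at any given triangle only finitely many of the $\psi_k$ are nonzero.*

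## 5. A limit formula for $\omega_c(R,v)$

Write $(x)_k=x(x+1)\cdots(x+k-1)$, and define

$$\Psi_n=\sum_{k\ge0}c_k(n)\,\psi_k,\qquad c_k(n)=\frac{(3k+1)!}{4^k\,k!\,(n+2)_k\,(\frac32-n)_k}. \tag{5.1}$$

The sum is finite at each triangle, so $\Psi_n$ is an antisymmetric solution of the triangle equation.

**Lemma 5.1.** *We have $\Psi_n(b_j)=0$ for $n<j\le2n-1$.*

*Proof.* Let $m=\lfloor (j-1)/2\rfloor$. The numbers $\frac{1-j}2$ and $\frac{2-j}2$ are $-m$ and $m+\frac32-j$, in some order. Therefore

$$(3k+1)!\binom{j+k}{3k+1}=j\,(j+1)_k\,(1-j)_{2k}=4^k\,j\,(j+1)_k\,(-m)_k\,(m+\tfrac32-j)_k,$$

and (4.3) gives

$$\Psi_n(b_j)=j\sum_{k=0}^m(-1)^k\binom mk\,\frac{(j+1)_k}{(n+2)_k}\cdot\frac{(m+\frac32-j)_k}{(\frac32-n)_k}. \tag{5.2}$$

For an integer $r\ge0$, the quotient $(x+r)_k/(x)_k=(x+k)_r/(x)_r$ is a polynomial in $k$ of degree $r$. The two quotients in (5.2) have this form, with $r=j-n-1$ and $r=n+m-j$. Both values are non-negative when $n<j\le 2n-1$, and their sum is $m-1$. So the sum in (5.2) is, up to sign, the $m$th difference of a polynomial of degree $m-1$, which is zero. $\square$

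**Proposition 5.2.** *The limit (2.3) exists, and*

$$\omega_c(R,v)=\bigl|\psi_0(t_1)\psi_1(t_2)-\psi_0(t_2)\psi_1(t_1)\bigr|. \tag{5.3}$$

*Proof.* We claim that the restrictions of $\Psi_n$ and $\Psi_{n-1}$ to $D_n$ lie in $\ker K$. By (4.1), it suffices to show that they vanish at each up-pointing triangle $(\alpha,\beta,\gamma)$ outside $D_n$ that has a neighbor in $D_n$. By (2.1), there are two cases.

- If $\alpha=\beta$ or $\beta=\gamma$, both functions vanish by antisymmetry.
- Otherwise $\alpha=2n+2$ and $\beta>\gamma\ge4-2n$. By Lemma 5.1, both functions vanish at $b_j$ for $n+1\le j\le 2n-4$, so Lemma 4.2 applies.

We may therefore use Lemma 3.1 with

$$\Psi=\Psi_n,\qquad \Phi=\frac{\Psi_n-\Psi_{n-1}}{c_1(n)-c_1(n-1)}.$$

Here $c_0=1$, and $1/c_k(n)$ is a polynomial in $n$ of degree $2k$. Thus for fixed $k\geq1$, the quantities $c_k(n)$ and $c_k(n)-c_k(n-1)$ have exact orders $n^{-2k}$ and $n^{-2k-1}$. At a fixed triangle only finitely many $k$ contribute, so $\Psi\to\psi_0$ and $\Phi\to\psi_1$ pointwise as $n\to\infty$. By (4.3),

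$$\Delta(b_1,b_3)\to\psi_0(b_1)\psi_1(b_3)-\psi_0(b_3)\psi_1(b_1)=1\cdot1-3\cdot0=1.$$

Letting $n\to\infty$ in (3.1) yields (5.3). $\square$

**Remark 3.** The sum (5.2) is a balanced ${}_3F_2$ series, of the kind that underlies Bailey's cubic transformation [1]. Summing it by the Pfaff–Saalschütz theorem gives the case $x=1$ of the product formula [5, (4.2)] for regions with one dent, and that formula guided our choice of $c_k(n)$. The use of the consecutive indices $n$ and $n-1$ is the counterpart of [5, Proposition 3.1(c)]. None of these results is used in our proof.

## 6. Computation of the determinant

Write $d_0=(\alpha,\beta,\gamma)$. By (2.2), $\alpha-\beta=2u+1$ and $\beta-\gamma=2R$. Set

$$\theta=\zeta^{2R},\qquad \xi=\alpha+\beta\zeta+\gamma\zeta^2=(2u+1)+2R\,e^{i\pi/3}.$$

**Proposition 6.1.** *For every position of the gap,*

$$\omega_c(R,v)=\frac{\sqrt3}{8748}\,\Bigl|\operatorname{Im}\bigl((\xi-\theta)^3\bigr)\cdot\bigl(|\xi+3\theta|^2-7\bigr)\Bigr|. \tag{6.1}$$

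*Proof.* We have $A^\alpha B^\beta C^\gamma=\theta G$, where

$$G=(1+w)^\alpha(1+\zeta w)^\beta(1+\zeta^2w)^\gamma=1+g_1w+g_2w^2+\cdots.$$

Since $\alpha+\beta+\gamma=1$, logarithmic differentiation gives $(1+w^3)G'=(\xi-\bar\xi w+w^2)G$. Comparing coefficients, and writing $N=|\xi|^2$, we find

$$g_1=\xi,\quad 2g_2=\xi^2-\bar\xi,\quad 6g_3=\xi^3-3N+2,\quad 24g_4=\xi^4-6N\xi+3\bar\xi^{\,2}+2\xi. \tag{6.2}$$

For $m=0,1$, passing from $d_0$ to $t_{m+1}$ multiplies $\theta G$ by $\zeta^m+\zeta^{2m}w$. As $\operatorname{Im}(\zeta^{2m}z)=-\operatorname{Im}(\zeta^m\bar z)$, definition (4.2) gives

$$\psi_0(t_{m+1})=\frac2{3^{3/2}}\operatorname{Im}(\zeta^mZ_0),\qquad \psi_1(t_{m+1})=\frac2{3^{9/2}}\operatorname{Im}\bigl(\zeta^m(Z_1+2Z_0)\bigr),$$

where $Z_0=\theta g_1-\bar\theta$ and $Z_1=\theta g_4-\bar\theta\bar g_3$. For any complex $Z$ and $Z'$,

$$\operatorname{Im}Z\,\operatorname{Im}(\zeta Z')-\operatorname{Im}(\zeta Z)\operatorname{Im}Z'=\tfrac{\sqrt3}2\operatorname{Im}(Z\bar Z').$$

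Hence (5.3) becomes

$$\omega_c(R,v)=\frac{2\sqrt3}{729}\,\bigl|\operatorname{Im}(\bar Z_0Z_1)\bigr|. \tag{6.3}$$

Put $\eta=\theta^2\xi$. By (6.2) and $\theta^3=1$,

$$\theta Z_0=\eta-1,\qquad 24\,\theta Z_1=\bigl(\eta^4-4\bar\eta^3+3\bar\eta^2+6N-6\bigr)+(2-6N)(\eta-1).$$

The last term is a real multiple of $\theta Z_0$, so it does not contribute to (6.3). Let $\sigma=\eta+\bar\eta$. The imaginary parts of $\eta^2$, $\eta^3$, $\eta^4$ are $\operatorname{Im}\eta$ times $\sigma$, $\sigma^2-N$, $\sigma^3-2\sigma N$, respectively. Therefore

$$\begin{aligned}
24\operatorname{Im}(\bar Z_0Z_1)&=\operatorname{Im}\bigl(3\eta^4+(N-7)\eta^3+3\eta^2-6(N-1)\eta\bigr)\\
&=\operatorname{Im}\eta\cdot\bigl(3\sigma^3-7\sigma^2+3\sigma+6+N(\sigma^2-6\sigma+1)-N^2\bigr)\\
&=\operatorname{Im}\eta\cdot(\sigma^2-3\sigma+3-N)\,(N+3\sigma+2)\\
&=\operatorname{Im}\bigl((\eta-1)^3\bigr)\cdot\bigl(|\eta+3|^2-7\bigr).
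\end{aligned}$$

Finally, $(\eta-1)^3=(\xi-\theta)^3$ and $|\eta+3|=|\xi+3\theta|$. Substituting into (6.3) gives (6.1). $\square$

## 7. Proof of Theorem 2.1

Write $\xi-\theta=p+q\,e^{i\pi/3}$ with $p$ and $q$ real. According as $R\equiv0$, $1$ or $2\pmod 3$,

$$(p,q)=(2u,\,2R),\qquad(2u+1,\,2R+1),\qquad\text{or}\qquad(2u+2,\,2R-1). \tag{7.1}$$

Let $Q=R^2-3Rv+3v^2=\frac13(u^2+uR+R^2)$. As $R,u\to\infty$,

$$\operatorname{Im}\bigl((\xi-\theta)^3\bigr)=\tfrac{3\sqrt3}2\,pq(p+q)\sim12\sqrt3\,Ru(R+u),\qquad |\xi+3\theta|^2-7\sim|\xi|^2\sim12\,Q.$$

By (6.1), $\omega_c(R,v)\sim\frac4{81}Ru(R+u)Q$. Since $R+u=3v-R$, this is the first assertion of (2.4).

For the second, consider the fifteen pairs of points in the orbit of $P$. The axes of the three reflections in the group are at distances $R$, $u$ and $R+u$ from $P$. So the nine pairs related by a reflection are at distances $2R$, $2u$ and $2(R+u)$, each occurring three times. The other six pairs are related by a rotation through $120^\circ$. As $|P|^2=u^2+3v^2=4Q$, they are at distance $\sqrt{12Q}$. Hence

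$$\sqrt[3]{\prod_{1\le i<j\le6}\mathrm d(O_i,O_j)}=96\,Ru(R+u)Q,$$

and $96/1944=4/81$. $\square$

The same computation justifies Remark 2. Note that $u\equiv R\pmod3$. If $u$ is fixed and $R\to\infty$, the ratio of $\omega_c(R,v)$ to the polynomial in (2.4) tends to $p/(2u)$. By (7.1), this differs from $1$ unless $3$ divides $u$.

## 8. Concluding remarks

We have expressed the corner correlation as a two by two determinant of antisymmetric solutions of the triangle equation. The reflection group is thus present from the start of the argument. Separating the residues of $R$ modulo $3$ in (6.1) recovers the three exact expressions in [5, (8.5)].

Ciucu and Fischer ask why these expressions factor so well, and antisymmetry gives a reason. Consider the determinant in (5.3) as a function of an arbitrary down-pointing triangle $d_0$. By (4.1), any two neighbors of $d_0$ give the same determinant up to sign. If two coordinates of $d_0$ differ by $1$, then $\psi_0$ and $\psi_1$ both vanish at one neighbor. If two coordinates are equal, then both functions take opposite values at two neighbors. So the determinant vanishes whenever a difference of two coordinates is $-1$, $0$ or $1$.

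Once $\beta-\gamma$ is fixed modulo $3$, the determinant is a polynomial of degree five in the coordinates. Each of the three differences then takes exactly one of the values $-1,0,1$, and does so at infinitely many points of a line. This forces the three linear factors $p$, $q$ and $p+q$, and leaves room for just one quadratic factor.
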